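# Differentially Private Quantiles in Optimal Space using a Stable q-Digest

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much memory is needed to release the quantiles of a stream under differential privacy. Without privacy, $O(k)$ words suffice to estimate every rank in a stream of $n$ items from $\{1,\dots,U\}$ with error $n/k$ [Gupta, Singhal, and Wu, FOCS 2024], and this is optimal. Alabi, Ben-Eliezer, and Chaturvedi [TMLR 2023] study the private problem. Their algorithm and the others in the literature need more memory, by factors that grow with $U$ or $1/\varepsilon$.

We show that no such factor is needed. We give a one-pass $\varepsilon$-differentially private algorithm that, with high probability, uses $O(k)$ words and estimates all ranks with error $n/k+O((\log U+\log^2 n)/\varepsilon)$. The second term matches the best known bound for mechanisms with unlimited memory. We also show that any offline $(\varepsilon,\delta)$-private mechanism for ranks can be run from a sketch of $O(k)$ words, which brings the dependence on $U$ down to $\mathrm{poly}(\log^* U)$. Our starting point is the method that Lebeda and Tětek developed for the Misra-Gries sketch.

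## 1 Introduction

Medians and percentiles are the usual way to summarize ordered data such as latencies, incomes, or medical measurements. Such data is often both sensitive and too large to store. We would therefore like a quantile sketch that is differentially private and as small as a non-private one.

Each requirement is well understood in isolation. Consider $n$ items from $[U]=\{1,\dots,U\}$, and let a word have $\Theta(\log(nU))$ bits. Estimating all ranks with error $n/k$ takes $\Theta(k)$ words [GSW24]. With unlimited memory, all ranks can be released under $\varepsilon$-differential privacy with error $O((\log U+\log^2 n)/\varepsilon)$ [DNRR15]. Earlier work on private quantile sketches [ABC23, KS21, ZQR+22] leaves open whether one algorithm can meet both bounds.

The difficulty is that a sketch can be far more sensitive than the ranks it estimates. One item changes each true rank by at most 1, but it can change an estimate by about $n/k$. Lebeda and Tětek [LT23] met a similar obstacle for heavy hitters. They followed two runs of the Misra-Gries sketch on neighboring streams, determined the exact form of the difference by induction, and designed the noise for that form.

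We apply their method to a variant of the q-digest, for which the difference is always one unit in one counter. This variant is small only on short streams, so the full mechanism has four steps:

1. Cut the stream into batches and digest a random sample of each batch.
2. Correct the sampling error with exact counts on a privately refined set of intervals.
3. Release each batch with noise, most of which is cancelled later.
4. Compress the released values with a non-private sketch.

**Theorem 1 (Theorem 13, simplified).** *There is a one-pass $\varepsilon$-differentially private algorithm that, with probability at least $1-1/n$, uses $O(k)$ words and estimates the rank of every $x\in[U]$ with error at most*
$$\frac nk+O\!\left(\frac{\log U+\log^2 n}{\varepsilon}\right).$$

The space bound covers all working memory, including the release. It is optimal even without privacy, and the term $\log(U)/\varepsilon$ is necessary even without a memory limit (Section 7).

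For comparison, suppose the target error is $O(n/k)$. Alabi et al. [ABC23] use $O(k\log U\log(\varepsilon n/k)/\varepsilon)$ words to release one quantile. Kaplan and Stemmer [KS21] release all quantiles, but under pure privacy their approach buffers $\Omega(k\log U)$ items. The linear sketch of Zhao et al. [ZQR+22] has at least order $k\log^{1.5}U$ counters. To our knowledge, no earlier algorithm achieves $O(k)$ words with this additive error, even for the median alone.

Under approximate privacy, offline mechanisms have a much smaller dependence on $U$. This also carries over to sketches of optimal size.

**Theorem 2 (Theorem 14, simplified).** *Suppose that an offline $(\varepsilon,\delta)$-private mechanism estimates all ranks with error $A/\varepsilon$. Then there is a one-pass sketch of $O(k)$ words from which all ranks can be released under $(\varepsilon,9\delta)$-privacy with error $n/k+O((A+\log^2 n)/\varepsilon)$.*

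## 2 Technical overview

**The digest.** Arrange the universe as the leaves of a binary tree. An arriving item walks from the root towards its leaf and occupies the first free node. We remember which nodes are occupied and forget the items. Each item then costs $O(1)$ bits, and every rank is known up to an error of $\log U$. So $O(k)$ words hold about $k\log U$ items with relative error $1/k$.

An extra item may take a node that a later item would have used. That item moves down, possibly displacing another, and so on. Although many items can move, the counters of the two runs always differ in exactly one place. Constant-scale noise therefore hides an item, however large the digest is.

**Main contribution.** A private release has error about $\log(U)/\varepsilon$, so a batch needs about $k\log(U)/\varepsilon$ items. This is $1/\varepsilon$ times more than the digest can hold. Sampling at rate $\varepsilon$ fixes the size, but the sampling error is too large by a factor polynomial in $k$.

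We remove most of that error with a control variate. Every item is assigned to an interval containing it, called its cell. For each cell we count both its items and its sampled items. Cells that lie entirely on one side of a query are then accounted for exactly, and only the cells containing the query contribute sampling error. A cell is split once it has about $\log(n)/\varepsilon$ items, so those cells hold few items. Splits are decided by a private test that never looks at the sample. The remaining sampling error is therefore unbiased and averages out over the batches.

The last issue is the noise. Independent noise on each released value accumulates in prefix sums. Running the binary tree mechanism on every batch would lose a logarithmic factor over the offline bound. We instead add independent noise and remember its sum over groups of consecutive values. When $k$ such sums have been collected, we cancel them all with one run of the binary tree mechanism.

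**Other settings.** Theorem 1 already has error $O(n/k+\log^2(n)/\varepsilon)$ on streams longer than one batch. For Theorem 2 we only need to treat a single batch, whose summary can be given to any offline mechanism. For very short streams we use a tree of higher degree.

## 3 Preliminaries

**Setup.** The stream is $S\in[U]^n$, where $n\ge2$ is public and $U=2^h\ge 2$. The rank of $x$ is $r(x)=|\{i:S_i\le x\}|$. Rank estimates with maximum error $E$ yield every quantile with rank error $E$ by binary search. We assume $0<\varepsilon\le1$ and put
$$L=\lceil\log_2 n\rceil+1,\qquad W=h+L,\qquad w=\lceil 12/\varepsilon\rceil .$$
A word has $W$ bits. For $a\in\mathbb Z^U$ we write $a[x]=\sum_{y\le x}a_y$. We write $\mathbf e_y$ for a unit vector and $\bar v$ for the largest element of an interval $v$. The phrase *with high probability* means with failure probability at most $n^{-2}$. Drawing a noise sample is a primitive operation, but the bits used to store it are counted.

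**Differential privacy.** Two streams are *neighboring* if they differ in one position. A mechanism $\mathcal M$ is $(\varepsilon,\delta)$-differentially private [DMNS06, DR14] if
$$\Pr[\mathcal M(S)\in Z]\le e^\varepsilon\Pr[\mathcal M(S')\in Z]+\delta$$
for all neighboring $S,S'$ and all output sets $Z$. We omit $\delta$ when it is zero. We use the standard post-processing, composition, and group privacy properties [DR14].

The discrete Laplace distribution $\mathrm{DLap}(b)$ gives $z\in\mathbb Z$ probability proportional to $e^{-|z|/b}$. Shifting a vector of independent samples by an integer vector of $\ell_1$-norm $\Delta$ changes its probability by a factor of at most $e^{\Delta/b}$.

**Fact 3 (tail bounds and Bernstein's inequality).** *Let $b,t\ge1$. Each of the following fails with probability at most $2e^{-t}$.*

1. *A sample from $\mathrm{DLap}(b)$ has absolute value at most $bt$.*
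2. *A sum of at most $m$ independent such samples has absolute value $O(b(\sqrt{mt}+t))$.*
3. *A sum of independent centered variables, each bounded by $b$ and with total variance at most $V$, has absolute value $O(\sqrt{Vt}+bt)$.*

A *threshold test* with scale $b$ and threshold $\tau$ draws one shared sample $\eta\sim\mathrm{DLap}(b)$. It is fed integers $f_1,f_2,\dots$, and it *fires* at the first $t$ with $f_t+\eta+\nu_t\ge\tau$. Here each $\nu_t\sim\mathrm{DLap}(b)$ is fresh. This is the sparse vector technique [DNR+09].

**Lemma 4.** *If every $f_t$ changes by at most 1, the probability of each outcome of the test changes by a factor of at most $e^{3/b}$.*

*Proof.* Decrease $\eta$ by 1. If the test fires at step $t$, also increase $\nu_t$ by 2. This shift has $\ell_1$-norm at most 3 and gives the same outcome on the changed inputs. ∎

**Fact 5 (Gupta, Singhal, and Wu [GSW24]).** *There is a deterministic one-pass algorithm that uses $O(k\log(MU))$ bits and, on any stream of at most $M$ items from $[U]$, estimates every rank with error at most $M/k$.*

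## 4 Related work

Non-private sketches with error $n/k$ include those of Greenwald and Khanna [GK01], with $O(k\log(n/k))$ words, and of Karnin, Lang, and Liberty [KLL16], with $O(k\log\log k)$ words for all queries. The q-digest [SBAS04] uses $O(k\log U)$ words. Gupta et al. [GSW24] reach $O(k)$ words by starting from an "eager" q-digest that fills nodes from the top. Our Algorithm 1 is the eager q-digest with capacity one and arbitrary degree. We use their final sketch only as a black box, on data that is already private.

Alabi et al. [ABC23] run the exponential mechanism on a Greenwald-Khanna sketch. Its sensitivity is proportional to its error, which forces them to use a much more accurate sketch. Kaplan and Stemmer [KS21] privatize blocks of the stream offline and feed the results to a non-private sketch. We use the same outer structure, but we never store a block. Zhao et al. [ZQR+22] add Gaussian noise to a dyadic CountSketch. Their sketch supports deletions, which ours does not.

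In the offline setting, Dwork, Naor, Reingold, and Rothblum [DNRR15] partition the universe with threshold tests and then apply the binary tree mechanism [DNPR10, CSS11]. Our Algorithm 3 is their partition. The binary tree mechanism is the source of their $\log^2 n$ term; see [BDL26, HL26] for recent lower bounds for continual counting. Under approximate privacy, the dependence on $U$ is governed by $\log^*U$ [BNSV15, CLN+23].

Splitting a cell when its count grows large is a known idea, both in streaming [HSST06] and in offline private data analysis [ZXX16]. The comparison of two runs of a counter-based sketch in Lemma 7 follows Lebeda and Tětek [LT23], who refine an argument of Chan, Li, Shi, and Xu [CLSX12]. Those two papers concern heavy hitters and do not treat quantiles.

## 5 Differentially Private Quantile Sketch

We first describe the digest and compare its runs on neighboring inputs. We then add the cells, the partition, and the noise, and combine the parts in Theorem 13.

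Fix a digit length $1\le g\le h$. Read each item as an $h$-bit string and cut it into $H=\lceil h/g\rceil$ digits of at most $g$ bits. The items sharing a prefix of whole digits form an interval. These intervals are the nodes of a tree of height $H$ whose leaves are singletons. For $g=1$ they are the dyadic intervals.

> **Algorithm 1: Digest** (digit length $g$)
>
> 1. Start with $q_v=0$ for every node $v$.
> 2. For each item $y$, find the highest node $v\ni y$ that is a leaf or has $q_v=0$, and increment $q_v$.
> 3. Return $d=\sum_v q_v\mathbf e_{\bar v}$.

**Lemma 6.** *On $m\le n$ items with rank function $r$, Algorithm 1 uses $O(mg+W)$ bits, and $0\le r(x)-d[x]\le H$ for all $x$.*

*Proof.* The nodes with nonzero counters form a rooted subtree with at most $m$ nodes. Store its shape as balanced parentheses, the last digit of each node, and the counters in unary. This takes $O(mg)$ bits. Insertions and traversals scan and rewrite this string using $O(1)$ further words.

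An item $y$ placed at $v$ has $y\le\bar v$. It is counted differently by $r(x)$ and $d[x]$ only if $y\le x<\bar v$. In that case $v$ is an internal node containing $x$. There are $H$ such nodes, and each holds at most one item. ∎

The next lemma is what lets us release the digest with little noise.

**Lemma 7.** *Suppose that a sequence $R$ is obtained by inserting one item anywhere into a sequence $R'$. Then their digests satisfy $d=d'+\mathbf e_z$ for some $z\in[U]$.*

*Proof.* We show that, from the extra item onwards, the counters satisfy $q=q'+\mathbf e_v$ for some node $v$. This holds immediately after the extra item.

Suppose that it holds before a later item $y$, and that $y$ stops at node $p'$ in the run on $R'$. Every proper ancestor of $p'$ is occupied in $q'$, and hence in $q$. If $y$ also stops at $p'$ in the run on $R$, the difference is unchanged.

Otherwise $p'$ is an internal node that is occupied in $q$ and free in $q'$, so $p'=v$. Let $p$ be the node where $y$ stops in the run on $R$. The new difference is $(q+\mathbf e_p)-(q'+\mathbf e_v)=\mathbf e_p$. ∎

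We next summarize one batch. The routine has an integer sampling weight $1\le u\le w$ and accepts up to $kuW$ items. The main mechanism uses $u=w$, and Section 6 uses smaller weights.

> **Algorithm 2: Batch** (weight $u$)
>
> A *cell* is a dyadic interval $v$ with counters $c_v$ and $s_v$, both initially 0. Every cell that is not a singleton has its own threshold test, with scale $w$ and threshold $21wL$. At the start, the only cell is $[U]$, and it is active.
>
> 1. For each item $S_i$, let $v(i)$ be the active cell containing it, and increment $c_{v(i)}$. Draw $\xi_i\sim\mathrm{Bernoulli}(1/u)$. If $\xi_i=1$, increment $s_{v(i)}$ and insert $S_i$ into a digest with $g=1$.
> 2. After every $wL$ items, feed $c_v$ to the test of each active non-singleton cell $v$. If it fires, deactivate $v$, keep its counters, and create its two halves as active cells.
> 3. Return all cells with their counters, and the digest $d$.

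The active cells always partition $[U]$. The estimate associated with a batch is
$$a=ud+\sum_v(c_v-us_v)\,\mathbf e_{\bar v}.$$

**Lemma 8.** *Assume $wL\le n$. Cut $S$ into $B$ batches of at most $kuW$ items and run Algorithm 2 on each. With probability at least $1-3n^{-2}$, all of the following hold.*

1. *Each batch has at most $3kW/L$ cells and at most $8kW$ sampled items.*
2. *Each batch uses $O(k)$ words.*
3. *For all $x$, we have $\big|\sum_{\text{batches}}a[x]-r(x)\big|=O(uBW+wL^2)$.*

*Proof.* Call a noise sample of a cell test *small* if its absolute value is at most $10wL$. While all samples are small, a cell splits only if $c_v\ge wL$. Each item is counted in one cell. So a batch has at most $kuW/(wL)\le kW/L$ splits, and hence at most $3kW/L$ cells.

For the same reason, while all samples are small the whole run has at most $3n$ cells, each drawing at most $n+1$ samples. The first sample that is not small would therefore be among the first $6n^2$. By Fact 3, all samples are small with high probability.

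In that case a test that does not fire has $c_v<41wL$. At most $wL$ items arrive before the next test, so
$$c_v\le 42wL\quad\text{for every non-singleton cell }v.\tag{1}$$

The number of sampled items in a batch is binomial with mean at most $kW$. By a Chernoff bound, it exceeds $8kW$ with probability at most $2^{-8kW}\le n^{-8}$. A union bound over the batches completes item 1.

The digest takes $O(kW)$ bits by Lemma 6. The cells form a rooted binary tree, and its shape determines their endpoints. Each cell stores $c_v$, $s_v$, and the shared sample of its test. These take $O(L)$ bits, since $wL\le n$. The cells thus take $O(kW)$ bits, which proves item 2.

For item 3, Lemma 6 shows that in each batch $ud[x]$ is within $uh$ of $\sum_i u\xi_i\mathbf 1[S_i\le x]$. The cell terms contribute $\sum_i(1-u\xi_i)\mathbf 1[\overline{v(i)}\le x]$. So the total error at $x$ is within $uBh$ of
$$\sum_{i\in I_x}(u\xi_i-1),\qquad\text{where } I_x=\{i:S_i\le x<\overline{v(i)}\}.\tag{2}$$

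Fix test noise for which (1) holds. This determines every $I_x$ and leaves the $\xi_i$ independent, because the tests do not use them. If $i\in I_x$, then $v(i)$ is one of the $h$ non-singleton dyadic intervals containing $x$. Thus $|I_x|\le42BhwL$.

Each term of (2) is centered, is bounded by $u$, and has variance at most $u$. As $x$ increases, each index enters and leaves $I_x$ at most once, so there are at most $2n+1$ distinct sets. Apply Fact 3 with $t=\Theta(L)$. With high probability, all the sums (2) are
$$O\big(\sqrt{uBh\cdot wL^2}+uL\big)=O(uBh+wL^2).\qquad∎$$

Let $\mathcal T$ be the *split history*, which records for every batch which cells split and when. Given $\mathcal T$, the cell $v(i)$ depends only on $i$ and $S_i$.

**Lemma 9.** *The split history is $(6/w)$-differentially private and is independent of the sampling bits.*

*Proof.* Independence holds because the tests use only the counts $c_v$.

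Think of the test noise as drawn in advance, independently for each batch and dyadic interval. Fix a possible history. It determines when each cell is tested and, together with the stream, the counts fed to its test. By induction over time, the history occurs exactly when every test has its prescribed outcome on those counts. Its probability is therefore a product over cells.

Replacing one item changes the counts of at most two cells, each by at most 1. By Lemma 4, the product changes by a factor of at most $e^{6/w}$. ∎

The cell endpoints can thus be published. The support of $d$ cannot, so we move its mass to privately chosen positions.

> **Algorithm 3: Partition** (input $d$)
>
> 1. Start a segment at 1, with a fresh threshold test of scale 6 and threshold $121W$.
> 2. For $x=1,\dots,U-1$, feed the test the mass of $d$ from the start of the current segment through $x$. If it fires, end the segment at $x$ and start a new one at $x+1$ with a fresh test.
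> 3. End the last segment at $U$.

Write $d(J)$ for the mass of a segment $J$, and let $d^*=\sum_J d(J)\mathbf e_{\bar J}$.

**Lemma 10.** *Adding a unit vector to $d$ changes the probability of each partition by a factor of at most $e^{1/2}$. In any $B\le n$ runs on digests of mass at most $8kW$, with high probability every run has at most $9k$ segments and satisfies $0\le d[x]-d^*[x]\le241W$ for all $x$.*

*Proof.* The probability of a partition is a product over its segments, and a unit vector affects the test of only one segment. Lemma 4 gives the factor $e^{3/6}$.

The runs draw at most $2Un$ samples. With high probability, all of them have absolute value at most $60W$. Every segment except the last then has mass at least $W$, so there are at most $8k+1$ segments.

If $x$ ends a segment, then $d[x]=d^*[x]$. Otherwise $d[x]-d^*[x]$ is a value on which a test did not fire, and so it is below $241W$. ∎

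From here on we take $u=w$. Each batch yields two lists of *entries*, which are pairs of a position and a value:
$$(\bar v,\;c_v-ws_v)\text{ for each cell }v,\qquad(\bar J,\;w\,d(J))\text{ for each segment }J.\tag{3}$$
We generate each list one entry at a time, in nondecreasing order of position. For the cells, a postorder traversal does this.

> **Algorithm 4: Release** (input: a sequence of sorted lists)
>
> 1. For each entry $(z,b)$, draw $\nu\sim\mathrm{DLap}(8w)$ and emit $(z,b+\nu)$.
> 2. Divide each list into consecutive *groups* of $W$ entries, leaving fewer than $W$ ungrouped entries at its end. When a group is complete, put its last position and the sum of its noise samples in a buffer.
> 3. *Flush* the buffer whenever it holds $k$ groups, and once at the end. A flush works as follows.
>    - Sort the buffer by position, breaking ties by arrival, to get $(z_1,\sigma_1),\dots,(z_m,\sigma_m)$.
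>    - Draw $\gamma_I\sim\mathrm{DLap}(8wL)$ for each dyadic interval $I\subseteq[m]$. Let $\zeta_j$ be the sum of the $\gamma_I$ over the dyadic decomposition of $[j]$, and let $\zeta_0=0$.
>    - Emit $(z_j,\,-\sigma_j+\zeta_j-\zeta_{j-1})$ for each $j$, and empty the buffer.

**Lemma 11.** *Assume $k,wW\le n$, and fix the positions in all lists.*

1. *Changing the values by an integer vector of $\ell_1$-norm $\Delta$ changes the probability of each emitted sequence by a factor of at most $e^{\Delta/(4w)}$.*
2. *Suppose that there are $2B\le2n$ lists with at most $12BkW/L$ entries in total, and that the absolute values of the entries sum to at most $17BkwW$. Put $E=wBW+wL^2$. Then, with high probability:*
   - *for every $x$, the emitted values at positions at most $x$ sum to within $O(E)$ of the input values at those positions;*
   - *the emitted absolute values sum to at most $CkE$, for an absolute constant $C$;*
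   - *the algorithm uses $O(k)$ words.*

*Proof.* The positions determine the groups, the flushes, and the order within each flush.

For item 1, consider a mechanism that publishes $b+\nu$ for each entry. For each flush and each dyadic $I$, it also publishes $\gamma_I$ plus the sum of the input values in the groups indexed by $I$. An entry contributes to at most $L$ of these sums. Its output probabilities therefore change by a factor of at most
$$\exp\!\Big(\frac{\Delta}{8w}+\frac{L\Delta}{8wL}\Big)=e^{\Delta/(4w)}.$$
Let $A_j$ be the sum of the input values in the first $j$ groups of a flush. The published numbers determine $A_j+\zeta_j$, and
$$-\sigma_j+\zeta_j-\zeta_{j-1}=(A_j+\zeta_j)-(A_{j-1}+\zeta_{j-1})-\sum_{\text{group }j}(b+\nu).$$
So Algorithm 4 is a post-processing of this mechanism.

For item 2, there are at most $12Bk/L$ groups, and hence $F\le12B/L+1$ flushes. Since $L\le W$, this gives $wL^2F=O(E)$.

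Fix $x$. In each list, the entries at positions at most $x$ form a prefix. The groups whose last position is at most $x$ are exactly the complete groups in that prefix, and their noise is cancelled. Fewer than $W$ samples per list remain. In each flush, the terms $\zeta_j-\zeta_{j-1}$ telescope to a single $\zeta_j$.

The error at $x$ is thus a sum of at most $2BW$ independent samples of scale $8w$ and at most $FL$ independent samples of scale $8wL$. There are $n^{O(1)}$ entries, and hence $n^{O(1)}$ distinct sums. By Fact 3 with $t=\Theta(L)$, all of them are
$$O\big(w(\sqrt{BWL}+L)\big)+O\big(wL(\sqrt{FL^2}+L)\big)=O(E).$$

The same union bound gives $|\nu|=O(wL)$ and $|\gamma_I|,|\zeta_j|=O(wL^2)$ throughout. Each $\nu$ appears in at most two emitted values, and so does each $\zeta_j$. The emitted absolute values therefore sum to at most
$$17BkwW+O\big((BkW/L)\cdot wL\big)+O(Fk\cdot wL^2)=O(kE).$$
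Finally, the buffer and one flush hold $O(k)$ numbers, each of $O(W)$ bits. ∎

We can now state the whole mechanism.

> **Algorithm 5: Private Quantile Sketch**
>
> 1. If $n<wW$, estimate every rank by 0 and stop. Otherwise replace $k$ by $\min(k,n)$.
> 2. Cut the stream into $B=\lceil n/(kwW)\rceil$ batches of at most $kwW$ items. For each batch, run Algorithm 2 with $u=w$ and run Algorithm 3 on its digest. Pass the lists (3) to a single shared instance of Algorithm 4, and discard the summary of the batch.
> 3. Keep two sketches $Q^+$ and $Q^-$ from Fact 5, with $M=\lceil CkE\rceil$ for $C$ and $E$ as in Lemma 11. For each emitted pair $(z,b)$, insert $|b|$ copies of $z$ into the sketch matching the sign of $b$. Each sketch ignores insertions after its first $M$.
> 4. Return the two sketches. The estimate of $r(x)$ is $Q^+(x)-Q^-(x)$.

**Lemma 12.** *Algorithm 5 is $\varepsilon$-differentially private.*

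*Proof.* Let $S$ and $S'$ differ in position $i$. Let $Y$ consist of all partitions and all emitted pairs. The output is a function of $Y$, so it suffices to show that $(\mathcal T,Y)$ is private.

Fix $\mathcal T$ and all sampling bits other than $\xi_i$. Let $P_S^0$ and $P_S^1$ be the conditional distributions of $Y$ on input $S$ when $\xi_i=0$ and $\xi_i=1$, respectively. Once the partitions are also fixed, the positions in all lists are fixed.

Suppose first that $\xi_i=0$. The two streams then give the same digests, and hence the same distribution of partitions. Given the partitions, the values in (3) differ only through the counts $c_v$, by at most 2 in $\ell_1$-norm. Lemma 11 gives
$$P_S^0\le e^{1/(2w)}P_{S'}^0 .$$

Next keep the stream $S$ and change $\xi_i$ from 0 to 1. By Lemma 7, this adds a unit vector to one digest. By Lemma 10, the probability of the partitions changes by a factor of at most $e^{1/2}$. Given the partitions, one segment value rises by $w$ and one cell value falls by $w$. By Lemma 11, this costs another factor $e^{1/2}$. Thus
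$$P_S^1\le e\,P_S^0 .$$

Write $P_S=(1-1/w)P_S^0+P_S^1/w$, and define $P_{S'}$ in the same way. Since $P_{S'}\ge(1-1/w)P_{S'}^0$, we get
$$P_S\le\Big(1+\frac2w\Big)P_S^0\le\frac{(1+2/w)\,e^{1/(2w)}}{1-1/w}\,P_{S'}\le e^{5/w}P_{S'}.$$
Average over the other sampling bits, which are independent of $\mathcal T$, and apply Lemma 9. The total privacy loss is at most $11/w\le\varepsilon$. ∎

**Theorem 13.** *For every integer $k\ge1$ and every $\varepsilon\in(0,1]$, there is a one-pass $\varepsilon$-differentially private algorithm with the following guarantee. On every $S\in[U]^n$, with probability at least $1-1/n$, it uses $O(k\log(nU))$ bits throughout and returns estimates $\hat r$ with*
$$\max_{x\in[U]}|\hat r(x)-r(x)|\le\frac nk+O\!\left(\frac{\log U+\log^2n}{\varepsilon}\right).$$

*Proof.* We use Algorithm 5, which is private by Lemma 12. If $n<wW$, the error is at most $n=O(W/\varepsilon)$. We may therefore assume $k,wW\le n$.

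On the events of Lemmas 8 and 10, a batch has at most $3kW/L+9k\le12kW/L$ entries. Their absolute values sum to at most $kwW+2w\cdot8kW=17kwW$. The noise of Algorithm 4 is independent of the lists, so item 2 of Lemma 11 applies. The three lemmas fail with total probability at most $5n^{-2}\le1/n$, since $n\ge w\ge12$.

When none of them fails, there are four sources of error. With $E=wBW+wL^2$, they are as follows.

- The batch summaries contribute $O(E)$, by Lemma 8.
- Replacing each $d$ by $d^*$ contributes at most $241wBW$, by Lemma 10.
- The noise contributes $O(E)$, by Lemma 11.
- The final sketches ignore no insertion, and they contribute at most $2M/k=O(E)$.

Since $B\le n/(kwW)+1$, we have $E\le n/k+wW+wL^2$. The error is therefore $O(n/k+(\log U+\log^2n)/\varepsilon)$. Running the algorithm with a suitable constant multiple of $k$ reduces the first term to $n/k+O(1)$.

The current batch, its partition, and Algorithm 4 each use $O(k)$ words. So do the final sketches, because $M=n^{O(1)}$. ∎

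### 5.1 Notes for practitioners

Privacy holds unconditionally. The memory bound is probabilistic because the noise and the sample sizes are. Truncating the noise to enforce a hard limit would need a separate privacy analysis.

Algorithm 3 need not visit the whole universe. Between nonzero coordinates of $d$, and given its shared sample, a test fires with the same probability at every position. One geometric sample can therefore skip to the next firing or the next nonzero coordinate.

We have not optimized the constants or the update time.

## 6 Approximate Differential Privacy

Lemma 7 also lets us use an offline mechanism without looking inside it. We identify nonnegative integer vectors with multisets.

**Theorem 14.** *Fix $n,U,\delta,\beta$, and $A$. Suppose that for each $\varepsilon'\in(0,1]$ there is a mechanism $\mathcal A_{\varepsilon'}$ on multisets of at most $n$ items from $[U]$ such that*

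- *it is $(\varepsilon',\delta)$-private with respect to adding or removing one item, and*
- *it estimates all ranks within $A/\varepsilon'$ with probability at least $1-\beta$.*

*Then for all $k\ge1$ and $\varepsilon\in(0,1]$ there is a one-pass $(\varepsilon,9\delta)$-private algorithm that, with probability at least $1-3\beta-1/n$, uses $O(k)$ words and has maximum rank error*
$$\frac nk+O\!\left(\frac{A+\log^2n}{\varepsilon}\right).$$
*It calls $\mathcal A$ at most three times, after the stream has ended. The space bound does not include the memory of these calls.*

*Proof.* As before, we may assume $k\le n$, and it suffices to obtain $O(n/k)$ as the first term. We may also assume $wL\le n$, since otherwise the all-zero estimate is accurate enough. We distinguish three cases by the public length $n$.

**Case 1: $n>kwW$.** Use Theorem 13. Its term $\log(U)/\varepsilon$ is $O(n/k)$.

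**Case 2: $n\le kW$.** Run Algorithm 1 on the entire stream with $g=\lceil hk/n\rceil$, and return $\mathcal A_{\varepsilon/2}(d)$. By Lemma 6, the digest takes $O(hk+n+W)=O(kW)$ bits and has error at most $\lceil n/k\rceil$.

Deleting the differing position from two neighboring streams gives a common sequence. By Lemma 7, each of the two digests is the digest of that sequence plus one item. Group privacy gives $(\varepsilon,3\delta)$-privacy.

**Case 3: $kW<n\le kwW$.** Treat the stream as one batch with $u=\lceil n/(kW)\rceil\le w$. Put
$$c^*=\sum_vc_v\mathbf e_{\bar v},\qquad s^*=\sum_vs_v\mathbf e_{\bar v},$$
and return
$$\mathcal A_{1/w}(c^*)+u\,\mathcal A_{u/(2w)}(d)-u\,\mathcal A_{u/(2w)}(s^*).$$
The three calls add error at most $5wA$. By Lemma 8, the summary takes $O(k)$ words and has error $O(uW+wL^2)$. This is $O(n/k+wL^2)$, since $uW\le2n/k$.

For privacy, we may publish $\mathcal T$ first, at cost $6/w$ by Lemma 9. Fix $\mathcal T$. Replacing one stream item replaces one item of $c^*$, so the first call is $(2/w,3\delta)$-private.

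The vectors $d$ and $s^*$ are functions of the set of sampled pairs $(i,S_i)$. Adding one pair adds one item to $s^*$ and, by Lemma 7, one item to $d$. The last two calls together are therefore $(u/w,2\delta)$-private with respect to that set.

Sampling at rate $p$ turns $(\varepsilon',\delta')$-privacy under addition or removal into $(\ln(1+p(e^{\varepsilon'}-1)),\,p\delta')$-privacy [BBG18]. With $p=1/u$ and $\varepsilon'=u/w\le1$, this gives $(2/w,2\delta)$ for adding or removing a pair. It gives $(4/w,6\delta)$ for replacing one. Composition yields $(12/w,9\delta)$-privacy, and $12/w\le\varepsilon$. ∎

The interior point mechanism of Cohen et al. [CLN+23], combined with the reduction of Bun et al. [BNSV15], gives a value of $A$ that is polynomial in $\log^*U$ and $\log(n/(\beta\delta))$. A mechanism stated for datasets of exactly $n$ items can be used by padding the input with a dummy item larger than $U$.

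## 7 Lower Bounds

Two standard arguments show in what sense Theorem 13 is optimal. We include them for completeness.

**Lemma 15.**

1. *Let $5\le k\le\min(n,U)$. Suppose that an algorithm, private or not, uses $s$ bits and has maximum rank error at most $2n/k$ with probability at least $1/2$. Then $s\ge\Omega(k\log(U/k))-O(1)$.*
2. *Suppose that an $\varepsilon$-private mechanism, with any amount of memory, has maximum rank error below $t/2$ with probability at least $1/2$, for an integer $1\le t\le n$. Then $t\ge\ln(U/2)/\varepsilon$.*

*Proof.* For item 1, let $m=\lfloor k/5\rfloor$ and take $m$ disjoint intervals of length $\lfloor U/m\rfloor$. Choose one item from each interval and repeat it $\lfloor n/m\rfloor>4n/k$ times. Pad the stream with copies of $U$.

This gives $\lfloor U/m\rfloor^m$ streams, and the rank functions of any two differ by more than $4n/k$ somewhere. Some fixed choice of random bits succeeds on at least half of these streams. Those streams must end in distinct memory states, which gives the bound.

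For item 2, let $S^{(x)}$ consist of $t$ copies of $x$ followed by $n-t$ copies of $U$. The $U$ streams have disjoint sets of accurate outputs, and any two differ in $t$ positions. By group privacy, each of these sets has probability at least $e^{-\varepsilon t}/2$ on input $S^{(1)}$. Hence $Ue^{-\varepsilon t}/2\le1$. ∎

In particular, $\Omega(k)$ words are necessary whenever $U\ge\max(n,k^2)$.

## 8 Open Problem

For $n\le k\log U$, Algorithm 1 alone is a deterministic sketch of optimal size whose output changes by one item when an item is inserted. For longer streams we rely on sampling and on batch boundaries at public positions. This is why our main theorems use neighboring streams of equal length. A sketch that is stable at every length would remove this restriction, and it would remove the $\log^2 n$ term from Theorem 14.

**Open Problem.** *Is there a deterministic one-pass algorithm that, for every $n$, (1) uses $O(k)$ words, (2) returns a multiset whose ranks are within $n/k$ of those of the stream, and (3) changes that multiset by $O(1)$ items when one item is inserted into the stream?*
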